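# Fluctuations of the free energy between the $p$-spin SK models and the REM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bovier, Kurkova and Löwe proved a central limit theorem for the free energy of the $p$-spin Sherrington–Kirkpatrick model at fixed $p$ and high temperature. Separately, they found the fluctuations of its formal limit $p=\infty$, the random energy model. We determine the fluctuations of the $p$-spin model for *every* sequence $p=p_N\to\infty$ and at *every* positive temperature. For $\beta<\sqrt{2\ln2}$ the fluctuation is the sum of a Gaussian term and an independent REM term. The Gaussian term dominates throughout this range if and only if $p=o(N)$. When $p$ is proportional to $N$, it is overtaken at an explicit temperature. In the critical window and at low temperature we obtain stable laws with explicit normalizations, however slowly $p$ diverges. The leading order behaviour of the partition function crosses over to that of the REM at $p\approx\frac12\log_2N$ at the critical point, and at $p\approx\log_2N$ at low temperature.

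## 1. Introduction.

The free energy of a mean field spin glass can fluctuate for two different reasons. Weak correlations between typical configurations produce Gaussian corrections, as in the high temperature phase of the Sherrington–Kirkpatrick (SK) model [ALR, CN]. A few exceptional energies produce stable laws, as in Derrida's random energy model (REM) [D]. Bovier, Kurkova and Löwe [BKL] exhibited the first mechanism in the $p$-spin SK models with $p$ fixed, and the second at $p=\infty$. Their two sets of results do not match as $p$ grows: the central limit theorem holds almost up to $\sqrt{2\ln2}$ for large fixed $p$, but fails in the REM beyond half that value. In this paper we describe the whole passage from one behaviour to the other.

Let $\mathcal S_N=\{-1,1\}^N$ and $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$. Let $X$ be the centered Gaussian process on $\mathcal S_N$ with
$$\mathbb E X_\sigma X_\tau=R(\sigma,\tau)^p,\tag{1.1}$$
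where the integer $p=p_N\ge3$ may depend on $N$. Put $H_\sigma=\sqrt NX_\sigma$ and
$$Z_{\beta,N}=2^{-N}\sum_\sigma e^{\beta H_\sigma},\qquad \bar Z_{\beta,N}=Z_{\beta,N}/\mathbb EZ_{\beta,N}.$$
We write $b=\sqrt{2\ln2}$ and $\alpha=\beta/b$. The symbols $\mathbf P,\mathbf E$ refer to independent uniform configurations, and $R$ is the overlap of two of them. The variable $\xi$ is standard normal, with density $\gamma$ and tail $\Psi(x)=\mathbb P(\xi>x)$. The Poisson process on $\mathbb R$ with intensity $e^{-z}dz$ is denoted by $\mathcal P$. Finally,
$$\phi(r)=\tfrac{1+r}2\ln(1+r)+\tfrac{1-r}2\ln(1-r),\qquad \tilde\beta_p^2=\inf_{0<r<1}(1+r^{-p})\phi(r).$$
This is Talagrand's lower bound on the critical point [T1], and $\tilde\beta_p\to b$ as $p\to\infty$.

For fixed even $p$, the preprint version of [BKL] proves a central limit theorem for (1.1) below a bound that tends to $b$. The published version treats the Hamiltonian without repeated indices. For that model Bovier and Schertzer [BS] reached all $\beta<\tilde\beta_p$ and found a second Gaussian scale. Chen [C] bounded the fluctuations in the whole high temperature phase, and mixed models are studied in [BB, DW]. For the critical SK model see [DH]. At low temperature, Talagrand [T1] decomposed the Gibbs measure into small lumps for large $p$. For the *spherical* pure models, Subag and Zeitouni [SZ] found the extremal process, and Subag [S] proved tightness of the centered log-partition function at large $\beta$. Finite size corrections in such phases are discussed by the replica method in [CPV]. For $p_N\to\infty$, the results we know identify the limiting free energy [MW], but not its fluctuations.

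We now state our results, starting at high temperature. Since $X_{-\sigma}=(-1)^pX_\sigma$, parity matters. Set $(\iota,\kappa)=(2,1)$ for even $p$ and $(\iota,\kappa)=(1,2)$ for odd $p$. There are two competing scales,
$$s_N^2=\frac{(\beta^2N)^\kappa}{\kappa!}\,\mathbf ER^{\kappa p},\qquad 
r_N^2=\begin{cases}\iota\, e^{-N(\ln2-\beta^2)},&\beta<b/2,\\ \frac\iota2\, e^{-N(\ln2-\beta^2)},&\beta=b/2,\\ \iota^{2-2\alpha}(4\pi N\ln2)^{-\alpha}e^{-N(b-\beta)^2},&b/2<\beta<b.\end{cases}$$
Let $\zeta$ be independent of $\xi$. It is standard normal if $\beta\le b/2$, and equals $\int e^{\alpha z}(\mathcal P(dz)-e^{-z}dz)$ if $b/2<\beta<b$. Compensated integrals are understood as limits of integrals whose lower endpoint tends to $-\infty$.

**Theorem 1.1.** *Let $p_N\ge3$ be any sequence and $0<\beta<\liminf\tilde\beta_{p_N}$. (If $p_N\to\infty$, this means $0<\beta<b$.) Then the Lévy distance between the laws of*
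$$\frac{\ln\bar Z_{\beta,N}}{s_N+r_N}\qquad\text{and}\qquad\frac{s_N\,\xi+r_N\,\zeta}{s_N+r_N}$$
*tends to zero.*

To see which term wins, let $I(y)=\inf_{0<r\le1}[\phi(r)-y\ln r]$. This function increases continuously from $I(0)=0$ to $I(\infty)=\ln2$. Put
$$\beta_*(y)=\begin{cases}b-\sqrt{I(y)},&I(y)\le\frac12\ln2,\\ \sqrt{\ln2-I(y)},&I(y)\ge\frac12\ln2.\end{cases}$$
Thus $\beta_*$ decreases continuously from $b$ to $0$.

**Corollary 1.2.** *Let $p_N\to\infty$ with fixed parity, let $p_N/N\to y\in[0,\infty]$, and let $0<\beta<b$.*

*(i) If $\beta<\beta_*(\kappa y)$, then $s_N^{-1}\ln\bar Z_{\beta,N}\xrightarrow{\mathcal D}\xi$.*

*(ii) If $\beta>\beta_*(\kappa y)$, then $r_N^{-1}\ln\bar Z_{\beta,N}\xrightarrow{\mathcal D}\zeta$.*

For the remaining temperatures we need Gardner's one-step replica symmetry breaking functional [G]. For $0<m<2$, set $\varsigma=\beta\sqrt{pq^{p-1}}$, where $q\in[1-p^{-4},1]$ solves
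$$q=\frac{\mathbb E\cosh^m(\varsigma\xi)\tanh^2(\varsigma\xi)}{\mathbb E\cosh^m(\varsigma\xi)},\tag{1.2}$$
and let
$$\Phi_p(m,\beta)=\ln\mathbb E(2\cosh\varsigma\xi)^m+\frac{m\beta^2}2\Big[1-pq^{p-1}+(1-m)(p-1)q^p\Big].\tag{1.3}$$
Consider the equation $m\,\partial_m\Phi_p=\Phi_p$. For $m=1$, let $\beta=b_p$ be its solution near $b$. For fixed $\beta>b$, let $m=m_p$ be its solution near $1/\alpha$, and put
$$f_p(\beta)=\Phi_p(m_p,\beta)/m_p-\ln2.$$
Appendix 1 shows that these objects are well defined for large $p$.

**Theorem 1.3.** *Let $p=p_N\to\infty$ at any rate.*

*(i) Let $\beta=\beta_N$ satisfy $\sqrt N(\beta-b_p)\to x\in\mathbb R$. There are constants $c_N\to\Psi(x)$ such that*
$$\frac{b\sqrt N}{\gamma(x)}\big(\bar Z_{\beta,N}-c_N\big)\xrightarrow{\mathcal D}\int_{-\infty}^0e^z(\mathcal P(dz)-e^{-z}dz)+\int_0^\infty e^z\,\mathcal P(dz).$$

*(ii) For fixed $\beta>b$,*
$$\iota^{\alpha-1}(4\pi N\ln2)^{1/(2m_p)}e^{-Nf_p(\beta)}Z_{\beta,N}\xrightarrow{\mathcal D}\int e^{\alpha z}\,\mathcal P(dz).$$

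The next corollary shows exactly when $b_p$, $m_p$ and $f_p$ can be replaced by their REM values.

**Corollary 1.4.** *Let $p=p_N\to\infty$ and $y\in[0,\infty]$.*

*(i) If $\sqrt N\,2^{-p}/\sqrt p\to y$, then $\bar Z_{b,N}\to\Psi\big(y\,b^{-2}\sqrt{\pi/2}\big)$ in probability.*

*(ii) If $N2^{-p}/\sqrt p\to y$ and $\beta>b$, then*
$$\iota^{\alpha-1}(4\pi N\ln2)^{\alpha/2}e^{-N(\beta b-\ln2)}Z_{\beta,N}\xrightarrow{\mathcal D}e^{-C_\beta y}\int e^{\alpha z}\,\mathcal P(dz),$$
*where*
$$C_\beta=\frac{\Gamma(-1/(2\alpha))^2}{4b\sqrt{2\pi}\,|\Gamma(-1/\alpha)|}.$$

**Remark.** The REM is thus reached at three different speeds. Its limit $\bar Z_{b,N}\to\frac12$ holds exactly when $p-\frac12\log_2N+\frac12\log_2\ln N\to\infty$. Its low temperature theorem holds, up to the parity factor, exactly when $p-\log_2N+\frac12\log_2\ln N\to\infty$. Its high temperature theorems require $p$ to be at least of order $N$.

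**Remark.** For fixed $p$ one has $s_N^2\sim\beta^2(p-1)!!\,N^{1-p/2}$ if $p$ is even, and $s_N^2\sim\frac12\beta^4(2p-1)!!\,N^{2-p}$ if $p$ is odd. So Theorem 1.1 contains the central limit theorem of the preprint [BKL] and the conjecture for odd $p$ in its first appendix (with time parameter $t=\beta^2$). For bounded $p$ our range is that of [BS], and we claim no improvement of it. The new results are those for unbounded $p$.

**Remark.** The fixed-$p$ phase diagram behind (1.3) is studied rigorously in [T1, Z]. We do not use those results. Theorem 1.3 requires $\ln Z_{\beta,N}$ up to $o(1)$, uniformly in $p$, which a formula for the limiting free energy does not provide.

Section 2 proves Theorem 1.1 and Corollary 1.2. Section 3, which is independent of it, proves Theorem 1.3 and Corollary 1.4. Appendix 1 concerns $\Phi_p$, and Appendix 2 states the Gaussian facts (G1)–(G3) that we use. Positive constants $c,C$ may change from line to line and never depend on $N$ or $p$. Estimates are meant for large $N$.

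## 2. The high temperature phase.

By passing to subsequences, we may assume that the parity of $p$ is fixed, that $s_N/r_N$ converges in $[0,\infty]$, and that either $p=o(N)$ or $p\ge c_0N$ with $c_0>0$. Since $s_N+r_N\to0$, we may replace $\ln\bar Z$ by $\bar Z-1$.

Let $\lambda=\beta\sqrt N$ and $e(x)=e^{\lambda x-\lambda^2/2}$, so that $\bar Z=\mathbf E\,e(X_\sigma)$. Let $\mathrm{He}_k$ be the monic Hermite polynomials and $a_k(f)=\mathbb Ef(\xi)\mathrm{He}_k(\xi)$. Since $a_k(e)=\lambda^k$, the component of $\bar Z$ in the $k$-th Wiener chaos is
$$L_k=\frac{\lambda^k}{k!}\mathbf E\,\mathrm{He}_k(X_\sigma),\qquad \mathbb EL_k^2=\frac{\lambda^{2k}}{k!}\mathbf ER^{kp}.$$
For odd $p$, $L_1=0$. Put $\xi_N=L_\kappa/s_N$.

**Sketch of the proof.** For $p=o(N)$, Talagrand's truncated second moment shows that only $L_\kappa$ matters. For $p\ge c_0N$ we truncate near the maximum and compute all moments, as [BKL] do for the REM. Before doing so, we remove a large finite number of chaoses. As in the Breuer–Major theorem [BM], the remainder then feels only high powers of the small correlations, and we show that it behaves like an independent sum. Repeating this under a tilted measure shows that it is also independent of $\xi_N$ in the limit.

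For $\theta\in\mathbb R$, let $\mathbb P^\theta$ have density proportional to $e^{\theta\xi_N}$.

**Lemma 2.1.** *For every $\theta$, $\mathbb Ee^{\theta\xi_N}\to e^{\theta^2/2}$. Under $\mathbb P^\theta$ the process $X$ is Gaussian, and its means and covariances differ from those under $\mathbb P$ by at most $C(\mathbf E|R|^p)^{1/2}$.*

**Proof.** Let $\pi_S$ be the probability that $S$ is the set of indices occurring an odd number of times in $p$ uniform draws from $\{1,\dots,N\}$. Then
$$X_\sigma=\sum_S\sqrt{\pi_S}\,g_S\prod_{i\in S}\sigma_i$$
with independent standard normal $g_S$. For even $p$, $\xi_N=g_\emptyset$, and the tilt shifts every $X_\sigma$ by $\theta(\mathbf ER^p)^{1/2}$.

For odd $p$, we have $\sum\pi_S^2=\mathbf ER^{2p}$ and $\xi_N=\sum c_S(g_S^2-1)$, with $c_S=\pi_S(2\mathbf ER^{2p})^{-1/2}$. Now $\pi_S/p!$ is the coefficient of $t^p$ in $\sinh^{|S|}(t/N)\cosh^{N-|S|}(t/N)$. Since $\cosh^2=1+\sinh^2$, it is largest when $|S|=1$. Hence $c_S\le N^{-1/2}$, which gives the first claim. The tilt changes the variance of $g_S$ to $(1-2\theta c_S)^{-1}$. Covariances therefore change by at most $C\sum\pi_Sc_S\le C(\mathbf ER^{2p})^{1/2}$. $\diamondsuit$

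**Proposition 2.2.** *If $p=o(N)$, then $r_N/s_N\to0$ and $(\bar Z-1)/s_N-\xi_N\to0$ in probability.*

**Proof.** We have $\mathbf ER^{\kappa p}\ge\varepsilon^{\kappa p}\mathbf P(|R|\ge\varepsilon)$ for every $\varepsilon>0$. Thus $s_N=e^{-o(N)}$, and exponentially small terms, including $r_N$, are negligible.

Choose $\beta'>\beta$ with $2\beta\beta'-\beta^2<\liminf\tilde\beta_p^2$, and let $f(x)=e(x)1_{\{x\le\beta'\sqrt N\}}$. For fixed $k$, $a_k(f)=\lambda^k+O(e^{-cN})$. In particular $\mathbb E|\bar Z-\mathbf Ef(X_\sigma)|\le e^{-cN}$. The part of $\mathbf Ef(X_\sigma)$ in chaoses of order above $\kappa$ has variance $\mathbf E\Theta(R^p)$, where
$$\Theta(\rho)=\mathbb Ef(\xi)f(\xi')-\sum_{k\le\kappa}a_k(f)^2\rho^k/k!$$
and $\xi,\xi'$ are standard normal with correlation $\rho$. It suffices to show that $\mathbf E\Theta(R^p)=o(s_N^2)$.

A shift of the variables gives
$$\mathbb Ef(\xi)f(\xi')=e^{\lambda^2\rho}\,\mathbb P\big(\xi,\xi'\le\beta'\sqrt N-\lambda(1+\rho)\big).$$
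So for a small fixed $\varepsilon$ and $|\rho|\le\varepsilon$,
$$|\Theta(\rho)|\le(\lambda^2|\rho|)^{\kappa+1}e^{\lambda^2|\rho|}+e^{-cN}.$$
Overlaps with $|R|^p\le N^{-1.1}$ therefore contribute $O(N^{-0.1}s_N^2)$.

Overlaps with $|R|^p>N^{-1.1}$ and $|R|\le\varepsilon$ exist only if $p\le C\ln N$. In that case $s_N^2\ge e^{-C\ln^2N}$ by Jensen's inequality. These overlaps satisfy $|R|\ge N^{-0.37}$ and $\lambda^2|R|^p\le NR^2/4$. As $\mathbf P(R=r)\le e^{-N\phi(r)}\le e^{-Nr^2/2}$, they contribute at most $e^{-N^{1/4}}$.

Finally let $|R|>\varepsilon$ and $\rho=R^p$. For $0\le t\le\beta$,
$$f(x)\le\exp\big(t\sqrt Nx+(\beta-t)\beta'N-\lambda^2/2\big).$$
Taking $t=\beta/(1+|\rho|)$ gives
$$\mathbb Ef(\xi)f(\xi')\le\exp\Big(N(2\beta\beta'-\beta^2)\frac{|\rho|}{1+|\rho|}\Big)\le e^{(1-c)N\phi(R)}.$$
The other terms of $\Theta$ are polynomially bounded, so these overlaps contribute $O(e^{-cN})$. $\diamondsuit$

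From now on $p\ge c_0N$. Define $u>0$ by $2^N\gamma(u)=\iota b\sqrt N$. Then
$$u=b\sqrt N-\frac{\ln(\iota\sqrt{4\pi N\ln2})+o(1)}{b\sqrt N},\qquad \frac{\iota2^{-N}e(u)}{r_N}\to\begin{cases}0,&\beta\le b/2,\\1,&\beta>b/2.\end{cases}\tag{2.1}$$
In all cases,
$$r_N^2\ge2^{-N}e^{cN}.\tag{2.2}$$

Fix $A>0$ and a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,A]$ and to $0$ on $[A+1,\infty)$. Put
$$\hat e(x)=e(x)\chi\big(b\sqrt N(x-u)\big),\qquad f(x)=2^{-N}r_N^{-1}\big[\hat e(x)+\hat e((-1)^px)\big].$$
Again $a_k(\hat e)=\lambda^k+O(e^{-cN})$. Let $P_K$ be the projection onto polynomials of degree at most $K$ in $L^2(\gamma)$. With $\mathcal S'=\{\sigma:\sigma_1=1\}$, set
$$h=f-P_Kf,\qquad T_K=\sum_{\sigma\in\mathcal S'}h(X_\sigma).$$
By a union bound, outside an event of probability at most $e^{-A}+o(1)$ no $X_\sigma$ exceeds $u+A/(b\sqrt N)$. Then, for $K\ge\kappa$,
$$\bar Z=a_0(\hat e)+\sum_{k=\kappa}^K(1+o(1))L_k+r_NT_K.\tag{2.3}$$

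By (2.2) we can fix $\varepsilon>0$ with $\mathbf P(|R|>1-\varepsilon)\le r_N^2e^{-cN}$. Splitting $\mathbf E|R|^{kp}$ at $|R|=1-\varepsilon$, we find a constant $K_0\ge2$ such that, for fixed $k$,
$$\mathbb EL_k^2=o(s_N^2+r_N^2)\quad(k>\kappa),\qquad \mathbb EL_k^2=o(r_N^2)\quad(k>K_0).\tag{2.4}$$
Let $\zeta_A$ be standard normal for $\beta\le b/2$, and $\zeta_A=\int e^{\alpha z}\chi(z)(\mathcal P(dz)-e^{-z}dz)$ otherwise.

**Proposition 2.3.** *For every $\theta$, $T_{K_0}\xrightarrow{\mathcal D}\zeta_A$ under $\mathbb P^\theta$.*

**Proof of Theorem 1.1.** The case $p=o(N)$ follows from Lemma 2.1 and Proposition 2.2. If $p\ge c_0N$, Proposition 2.3 gives
$$\mathbb Ee^{\theta\xi_N+itT_{K_0}}\to e^{\theta^2/2}\,\mathbb Ee^{it\zeta_A}\qquad(\theta,t\in\mathbb R).$$
By uniform integrability and analyticity in $\theta$, the pair $(\xi_N,T_{K_0})$ converges to an independent pair $(\xi,\zeta_A)$. The substitution $z=b\sqrt N(x-u)$ and (2.1) give
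$$0\le\frac{1-a_0(\hat e)}{r_N}\le\frac{e^{-(1-\alpha)A}}{1-\alpha}+o(1).$$
Insert these facts and (2.4) in (2.3) with $K=K_0$. Let $N\to\infty$ and then $A\to\infty$. Since $\zeta_A\to\zeta$ in law, the theorem follows. $\diamondsuit$

**Proof of Proposition 2.3.** By (2.1), $f$ is bounded uniformly in $N$, and $\sup f\to0$ if $\beta\le b/2$. By (2.2), $2^N(\mathbb Ef(\xi))^2\le e^{-cN}$.

If $\beta\le b/2$, the identity $\mathbb E\hat e(\xi)^2=e^{\lambda^2}\mathbb E\chi^2(b\sqrt N(\xi+2\lambda-u))$ gives $2^{N-1}\mathbb Ef(\xi)^2\to1$. If $\beta>b/2$, the substitution $z=b\sqrt N(x-u)$ and dominated convergence give
$$2^{N-1}\mathbb Ef(\xi)^j\to\int(e^{\alpha z}\chi(z))^je^{-z}dz,\qquad j\ge2.$$
For odd $p$ the cross terms are negligible here, because $\hat e(x)\hat e(-x)\le1$. Consequently, for independent standard normal $X^\circ_\sigma$, the cumulants and moments of
$$T^\circ=\sum_{\sigma\in\mathcal S'}\big(f(X_\sigma^\circ)-\mathbb Ef(\xi)\big)$$
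converge to those of $\zeta_A$. The law of $\zeta_A$ has exponential moments, so it is determined by its moments.

Let $T_K^\circ=\sum_{\mathcal S'}h(X^\circ_\sigma)$. For $K\ge K_0$, both $T_K-T_{K_0}$ and $T_K^\circ-T^\circ$ are Gaussian polynomials of bounded degree that tend to zero in $L^2$, by (2.4) and (2.2). By (G2) they tend to zero in every $L^n$. By the Cauchy–Schwarz inequality, the first also does so under $\mathbb P^\theta$. It is therefore enough to prove, for each $n$ and all sufficiently large $K$, that
$$\mathbb E^\theta T_K^n-\mathbb E(T_K^\circ)^n\to0.\tag{2.5}$$

The estimates above give
$$\|h\|_{L^1(\gamma)}\le2^{-N/2}e^{-c_1N},\qquad\|h\|_{L^2(\gamma)}\le C2^{-N/2},\qquad\sup_{|x|\le N}|h(x)|\le C,\tag{2.6}$$
with $c_1$ independent of $K$. Every fixed derivative of $h$ is bounded by $N^C(1+|x|)^K$. Values $|X_\sigma|>N$ thus contribute $O(e^{-cN^2})$ to the expectations below.

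Distinct points of $\mathcal S'$ satisfy $|R|^p\le\rho_0:=e^{-2c_0}<1$. For a standard normal pair with correlation of modulus at most $\rho_0$, (G2) and interpolation between the norms in (2.6) give
$$\mathbb E|h(\xi)h(\xi')|\le\|h\|_{1+\rho_0}^2\le C2^{-N}e^{-c_2N},\tag{2.7}$$
with $c_2$ independent of $K$.

Call $\sigma,\tau$ *neighbours* if $|R(\sigma,\tau)|>1-\delta$. Fix $\delta>0$, independent of $K$, so small that each point has at most $e^{c_2N/(2n)}$ neighbours. By Lemma 2.1, under $\mathbb P^\theta$ the means, the changes in the covariances, and the covariances of non-neighbours are all $O(e^{-c_3N})$. Here $c_3$ is also independent of $K$.

Expand $T_K^n$ as a sum over tuples $(\sigma^1,\dots,\sigma^n)$. Join two indices if their points are neighbours, and let $j$ be the number of components of this graph. There are three types of tuples.

*(a) Some index, say $1$, is isolated.* Let $F(x)=\prod_ih(x_i)$. Interpolate means and covariances linearly between two laws. At $t=1$ take the law of $(X_{\sigma^i})_i$ under $\mathbb P^\theta$. At $t=0$ replace its first coordinate by an independent standard normal variable. By (G1),
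$$\frac{d^l}{dt^l}\mathbb E_tF=\mathbb E_t\mathcal D^lF,$$
where $\mathcal D$ is a second order operator with constant coefficients of size $O(e^{-c_3N})$. Since $\mathbb Eh^{(i)}(\xi)=a_i(h)=0$ for $i\le K$, these derivatives vanish at $t=0$ for $0\le2l\le K$. Taylor's formula gives $|\mathbb E_1F|\le N^Ce^{-c_3KN/2}$. For large $K$, the sum over the at most $2^{nN}$ tuples of this type tends to zero.

*(b) No index is isolated, and some component contains two distinct points.* In that component keep two factors at distinct points $\sigma,\tau$. In each other component keep two factors and use $2|hh'|\le h^2+h'^2$. Bound the remaining factors by $C$. We are left with expectations
$$\mathbb E^\theta|h(X_\sigma)h(X_\tau)|\prod_{i=2}^jh(X_{\tau^i})^2.$$
Compare the law of these $j+1$ variables with the centered, unit variance law in which only the correlation $R(\sigma,\tau)^p$ is kept. Its covariance matrix is at least $(1-\rho_0)\mathrm{Id}$, and the parameters of the two laws differ by $O(e^{-c_3N})$. The ratio of the densities is thus $1+o(1)$ uniformly on $[-N,N]^{j+1}$. By (2.6) and (2.7), each tuple contributes at most $C2^{-jN}e^{-c_2N}$. There are at most $C2^{jN}e^{c_2N/2}$ tuples with $j$ components, so the total tends to zero.

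*(c) Each component is one point, repeated $n_i\ge2$ times.* The same comparison of densities shows that the expectation is $\prod_i\mathbb Eh(\xi)^{n_i}+o(2^{-jN})$, uniformly. There are at most $C2^{jN}$ such tuples.

All three estimates also hold for $X^\circ$, with the same main terms in (c). This proves (2.5). $\diamondsuit$

**Proof of Corollary 1.2.** For attainable $r$, $(N+1)^{-1}e^{-N\phi(r)}\le\mathbf P(R=r)\le e^{-N\phi(r)}$. Hence $N^{-1}\ln s_N^2\to-I(\kappa y)$ for $0<y<\infty$. The cases $y=0,\infty$ follow by monotonicity in $p$. On the other hand, $-N^{-1}\ln r_N^2$ tends to $\ln2-\beta^2$ for $\beta\le b/2$, and to $(b-\beta)^2$ for $\beta\ge b/2$. This limit is strictly decreasing in $\beta$ and equals $I(\kappa y)$ at $\beta_*(\kappa y)$. $\diamondsuit$

## 3. The critical window and the low temperature phase.

We treat both parts of Theorem 1.3 together. In case (i) set $m=1$ and read $\alpha$ as $1$. In case (ii) set $m=m_p$ and $x=0$. In both cases $m\le1$ and $m\beta\to b$. Define $a=a_N$ by
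$$e^{N\Phi_p(m,\beta)-ma}=\iota\, b\sqrt N/\gamma(x),\tag{3.1}$$
and put $w_\sigma=e^{\beta H_\sigma-a}$. Since $\Phi_p(1,\beta)=\ln2+\beta^2/2$,
$$\frac1\iota\sum_\sigma w_\sigma=\begin{cases}b\sqrt N\,\bar Z_{\beta,N}/\gamma(x)&\text{in case (i)},\\ \iota^{1/m-1}(4\pi N\ln2)^{1/(2m)}e^{-Nf_p(\beta)}Z_{\beta,N}&\text{in case (ii)}.\end{cases}\tag{3.2}$$

**Sketch of the proof.** If $p$ grows slowly, single configurations no longer play the role of the REM energies. We replace them by valleys of radius $Np^{-4}$. This radius is large enough to contain the thermal excitations, whose density is exponentially small in $p$. It is also small enough for $R^p$ to be almost linear inside a valley. We can therefore compute a fractional moment of the valley weight up to a factor $1+o(1)$, and deduce a local limit theorem. A second interpolation shows that distinct valleys are asymptotically independent. The geometric picture goes back to [T1].

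Let
$$\delta=p^{-4},\qquad d_0=\lfloor\delta N\rfloor+1,\qquad\ell=\min(N,pd_0).$$
Since $pd_0\ge\max(p,Np^{-3})$,
$$\ell\ge N^{1/4},\qquad\delta N+Ne^{-cp}=o(\ell).\tag{3.3}$$
Define
$$B_\sigma=\{\tau:R(\sigma,\tau)\ge1-2\delta\},\qquad V_\sigma=\sum_{\tau\in B_\sigma}w_\tau,$$
$$\mathcal A_\sigma=\{\tau:|R(\sigma,\tau)|\ge0.9,\ R(\sigma,\tau)^p<(1-2\delta)^p\}.$$
Call $\sigma$ *good* if $H_\sigma>H_\tau$ for all $\tau\in\mathcal A_\sigma$. Let $\mathcal B$ be the sum of $w_\sigma$ over the points that are not good. Call a tuple of configurations *far* if all its pairwise overlaps satisfy $|R|<0.9$.

Two good points cannot lie in each other's sets $\mathcal A$. So either they are far, or $R^p\ge(1-2\delta)^p$. As $1-4\delta\ge0.9$, the second alternative is an equivalence relation on the good points. Its classes are the *valleys*. For even $p$ a valley consists of two antipodal halves of equal weight. With $V_v=\iota^{-1}\sum_{\sigma\in v}w_\sigma$, we have
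$$\frac1\iota\sum_\sigma w_\sigma=\sum_vV_v+\frac{\mathcal B}\iota,\qquad V_v\le V_\sigma\le V_v+\mathcal B\quad(\sigma\in v).\tag{3.4}$$

For a function $g\ge0$ on $(0,\infty)$, set
$$G_v=\frac1\iota\sum_{\sigma\in v}w_\sigma\frac{g(V_\sigma)}{V_\sigma},\qquad\nu_N(g)=\frac1\iota\sum_{\sigma\in\mathcal S_N}\mathbb E\,w_\sigma\frac{g(V_\sigma)}{V_\sigma},\qquad\nu(g)=\int g(e^{\alpha z})e^{-z}dz.$$
By (3.4) and the Cauchy–Schwarz inequality,
$$0\le G_v\le\sup g,\qquad\mathbb E\sum_vG_v^2\le\nu_N(g^2).\tag{3.5}$$
Call $g$ *admissible* if it is $C^1$, $g(u)+u|g'(u)|\le C\min(u,1)$, and $g(u)/u$ is Lipschitz.

**Proposition 3.1.** *(a) $\nu_N(u^m)\sim b\sqrt N/\gamma(x)$.*

*(b) If $g$ is measurable and $0\le g(u)\le C\min(u^\theta,1)$ with $\theta>1/\alpha$, then $\nu_N(g)\to\nu(g)$.*

*(c) In case (i), $c_N:=\gamma(x)\,\nu_N(u1_{\{u\le1\}})/(b\sqrt N)\to\Psi(x)$.*

**Proposition 3.2.** *Let $g$ be admissible. For all fixed $k$ and $K$,*
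$$\mathbb E\sum_{v_1,\dots,v_k\ \mathrm{distinct}}G_{v_1}\cdots G_{v_k}=\nu_N(g)^k+O(N^{-K}).\tag{3.6}$$
*Moreover, $\mathcal B\to0$ and $\sum_v|G_v-g(V_v)|\to0$ in probability.*

**Proof of Theorem 1.3.** For $\varepsilon<\frac12$, let $g_\varepsilon$ be smooth, with $0\le g_\varepsilon(u)\le u$, equal to $u$ on $(0,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$.

For $t>0$, the function $g(u)=1-e^{-t(u-g_\varepsilon(u))}$ is admissible and vanishes near $0$. The Bonferroni inequalities, (3.6) and Proposition 3.1(b) give $\mathbb E\prod_v(1-G_v)\to e^{-\nu(g)}$. By Proposition 3.2 we may replace $G_v$ by $g(V_v)$. This is convergence of Laplace transforms, so
$$\sum_v\big(V_v-g_\varepsilon(V_v)\big)\xrightarrow{\mathcal D}\int\big(e^{\alpha z}-g_\varepsilon(e^{\alpha z})\big)\mathcal P(dz).\tag{3.7}$$

Next take $g=g_\varepsilon$. Proposition 3.1(a) gives $\nu_N(g_\varepsilon)=O(\sqrt N)$. By (3.5) and (3.6) with $k=1,2$,
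$$\limsup_N\mathbb E\Big(\sum_vG_v-\nu_N(g_\varepsilon)\Big)^2\le\nu(g_\varepsilon^2)\le C\varepsilon.$$
Hence $\sum_vg_\varepsilon(V_v)-\nu_N(g_\varepsilon)\to0$ in probability when $N\to\infty$ and then $\varepsilon\to0$.

In case (ii), $\nu_N(g_\varepsilon)\to\nu(g_\varepsilon)=O(\varepsilon^{1-1/\alpha})$. In case (i),
$$\nu_N(u1_{\{u\le1\}})-\nu_N(g_\varepsilon)\to\int_{-\infty}^0\big(e^z-g_\varepsilon(e^z)\big)e^{-z}dz,$$
which is the compensator of (3.7) on the negative half-line. In both cases, let $\varepsilon\to0$ and use (3.2) and (3.4). $\diamondsuit$

It remains to prove the two propositions. Both proofs use Latała's device of letting an exponential moment parameter decrease along an interpolation; see [T2, Section 1.4] and the related method of [GT]. We need the following consequence of Hölder's inequality, applied to each term of the exponential series. If $Q,Q'\ge0$ have the same law and $\eta\ge0$, then
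$$E\,Q'e^{\eta Q}\le E\,Qe^{\eta Q}.\tag{3.8}$$

Fix $\sigma$. Let $Y=\ln\sum_{\tau\in B_\sigma}e^{\beta H_\tau}$, and let $\langle\cdot\rangle$ denote the Gibbs average on $B_\sigma$. Put
$$\Lambda(m)=\ln\big(2^N\mathbb Ee^{\beta H_\sigma+(m-1)Y}\big).$$
Let $\hat{\mathbb P}$ have density proportional to $e^{\beta H_\sigma+(m-1)Y}$. In the next lemma $m$ is a free parameter.

**Lemma 3.3.** *Uniformly for $m$ in compact subsets of $(0,1]$, with $q$ given by (1.2),*
$$\Lambda(m)=N\Phi_p(m,\beta)+o(1),\qquad\hat{\mathbb E}\big\langle N(R(\sigma,\tau)-q)^2\big\rangle\le C\delta.$$

**Proof.** Let $z_i$ be independent standard normal variables, independent of $H$. Set
$$\mathcal H^t_\tau=\beta\sqrt t\,H_\tau+\varsigma\sqrt{1-t}\sum_iz_i\tau_i,\qquad\omega_\tau=e^{\mathcal H^t_\tau-\frac12\operatorname{Var}\mathcal H_\tau^t},\qquad\Omega=\sum_{\tau\in B_\sigma}\omega_\tau.$$
Let $\tau^1,\tau^2,\dots$ be independent samples from the weights $\omega_\tau/\Omega$ on $B_\sigma$, with average $\langle\cdot\rangle_t$. Put $\tau^0=\sigma$ and
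$$Q(\tau^1,\tau^2)=N(R(\tau^1,\tau^2)-q)^2+N(R(\sigma,\tau^1)-q)^2,$$
$$U(t,\eta)=e^{-\vartheta t}\,\mathbb E\,\omega_\sigma\Omega^{m-1}\langle e^{\eta Q}\rangle_t,\qquad\vartheta=\tfrac12m(1-m)\beta^2N(p-1)q^p.$$

The derivative in $t$ of the covariance of $\mathcal H^t$ is
$$\beta^2N(R^p-pq^{p-1}R)=-\beta^2N(p-1)q^p+D,\qquad|D|\le Cp^2N(R-q)^2.$$
Apply (G1) to the function
$$\Omega^{m-3}\sum_{\tau^1,\tau^2\in B_\sigma}\omega_\sigma\omega_{\tau^1}\omega_{\tau^2}e^{\eta Q}.$$
It is homogeneous of degree $m$. The constant part of the covariance derivative therefore cancels the derivative of $e^{-\vartheta t}$. Writing $D_{ij}=D(\tau^i,\tau^j)$, the remainder inserts in $\langle\cdot\rangle_t$ the factor
$$D_{01}+D_{02}+D_{12}+(m-3)(D_{03}+D_{13}+D_{23})+\tfrac12(m-3)(m-4)D_{34}.$$
Each term is bounded by $Cp^2Q(\tau^i,\tau^j)$ for some distinct $i,j\ge1$. By (3.8),
$$|\partial_tU|\le C_1p^2\,\partial_\eta U\qquad(\eta\ge0).\tag{3.9}$$

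We now study $t=0$. Let $\Omega_*$ be the sum of $\omega_\tau$ over the whole cube. By symmetry,
$$U_*:=\mathbb E\,\omega_\sigma\Omega_*^{m-1}=2^{-N}\mathbb E\,\Omega_*^m=2^{-N}e^{-mN\varsigma^2/2}\big(\mathbb E(2\cosh\varsigma\xi)^m\big)^N.$$
With $\eta_0=1/(64\delta)$, we claim that
$$U(0,0)=(1+o(1))U_*,\qquad U(0,\eta_0)\le CU_*.\tag{3.10}$$

Let $\mathcal E=\{\Omega_*-\Omega>\omega_\sigma/N\}$. Under the measure tilted by $\omega_\sigma^m$, the $\sigma_iz_i$ are independent $\mathcal N(m\varsigma,1)$ variables. Also
$$\frac{\Omega_*-\Omega}{\omega_\sigma}=\sum_{|S|\ge d_0}\ \prod_{i\in S}e^{-2\varsigma\sigma_iz_i}.$$
By subadditivity, the tilted moment of order $m/2$ of this sum is at most
$$\sum_{d\ge d_0}\binom Nde^{-dm^2\varsigma^2/2}\le\sum_{d\ge d_0}\big(e\,\delta^{-1}e^{-m^2\varsigma^2/2}\big)^d\le e^{-cpd_0}.$$
So $\mathcal E$ has tilted probability at most $Ne^{-c\ell}$. We have $\omega_\sigma\Omega^{m-1}\le\omega_\sigma^m$, and $\eta_0Q\le\delta N$ on $B_\sigma^2$. Moreover $\mathbb E\omega_\sigma^m=U_*e^{O(Ne^{-cp})}$ by (A.3) below. By (3.3), $\mathcal E$ contributes $o(U_*)$ to both quantities in (3.10).

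Outside $\mathcal E$, $\Omega$ can be replaced by $\Omega_*$ at the cost of a factor $1+O(1/N)$. Since also $U(0,0)\ge U_*$, the first claim in (3.10) follows.

For the second, weight the disorder by $\omega_\sigma\Omega_*^{m-1}/U_*$ and sample the replicas from the whole cube. The sites are then independent. By (1.2), both $\sigma_i\tau_i^1$ and $\tau^1_i\tau_i^2$ have mean $q$. Each of the two overlaps in $Q$ thus has $N(1-R)/2$ binomial with mean at most $\delta N/2$. Bernstein's inequality gives
$$P\big(N(R-q)^2\ge y,\ R\ge1-4\delta\big)\le2e^{-y/(16\delta)}.$$
Replicas in $B_\sigma$ satisfy $R\ge1-4\delta$, so the Cauchy–Schwarz inequality completes the proof of (3.10).

By (3.9), $U(t,\eta_0-C_1p^2t)$ is nonincreasing in $t$. As $p^2=o(\eta_0)$, we obtain $U(t,\eta_0/2)\le CU_*$, and hence
$$\partial_\eta U(t,0)\le C\delta U_*\qquad(0\le t\le1).$$
Using (3.9) once more, $U(1,0)=(1+o(1)+O(p^2\delta))U_*$. Since $U(1,0)=2^{-N}e^{\Lambda(m)-\vartheta-m\beta^2N/2}$, this is the first assertion. The bound on $\partial_\eta U(1,0)$ gives the second. $\diamondsuit$

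**Proof of Proposition 3.1.** Since $V_\sigma=e^{Y-a}$, Lemma 3.3 and (3.1) give
$$\nu_N(g)=(1+o(1))\frac{b\sqrt N}{\gamma(x)}\,\hat{\mathbb E}\,k_N(Y-a),\qquad k_N(y)=g(e^y)e^{-my}.\tag{3.11}$$
This proves (a).

Write $H_\tau=J\cdot e_\tau$, with $J$ a standard Gaussian vector and $e_\tau\cdot e_{\tau'}=NR(\tau,\tau')^p$. The function $Y$ is convex in $J$ and $m\le1$, so (G3) applies to $\hat{\mathbb P}$. We have $|\nabla Y|^2\le\beta^2N$, and $|e_\tau-e_\sigma|^2\le4Np\delta$ on $B_\sigma$. Therefore
$$\widehat{\operatorname{Var}}\,Y\le\beta^2N,\qquad\widehat{\operatorname{Var}}(Y-\beta H_\sigma)\le4\beta^2Np\delta=o(N).\tag{3.12}$$

In particular $0\le\Lambda''\le\beta^2N$ on $(0,1]$. Also $\partial_m^2\Phi_p$ is bounded, by Proposition A.1. Apply Lemma 3.3 at $m$ and at $m-t/\sqrt N$, and let $N\to\infty$ and then $t\downarrow0$. This yields
$$\hat{\mathbb E}Y=\Lambda'(m)=N\partial_m\Phi_p+o(\sqrt N).$$
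By (3.1), $a=N\Phi_p/m+O(\ln N)$. The difference $\partial_m\Phi_p-\Phi_p/m$ vanishes in case (ii), and equals $(b+o(1))(\beta-b_p)$ in case (i). Thus
$$\frac{a-\hat{\mathbb E}Y}{\beta\sqrt N}\to-x.\tag{3.13}$$

Let $\partial$ be the derivative in the direction $e_\sigma/N$. Then $\partial Y=\beta\langle R(\sigma,\tau)^p\rangle$ lies between $\beta(1-2p\delta)$ and $\beta$. Integration by parts gives, for bounded Lipschitz $F$,
$$\hat{\mathbb E}\,F'(Y)\,\partial Y=\hat{\mathbb E}\,F(Y)S,\qquad S=H_\sigma/N-\beta+(1-m)\partial Y.\tag{3.14}$$
In particular $\hat{\mathbb E}S=0$. Lemma 3.3 gives $N\widehat{\operatorname{Var}}(\partial Y)\le Cp^2\delta\to0$. Together with (3.12), this shows that
$$\sqrt NS-\tilde Y\to0\ \text{ in }L^2(\hat{\mathbb P}),\qquad\text{where }\tilde Y=\frac{Y-\hat{\mathbb E}Y}{\beta\sqrt N}.$$
Hence (3.14) implies Stein's relation $\hat{\mathbb E}[F'(\tilde Y)-\tilde YF(\tilde Y)]\to0$ for $F(y)=e^{ity}$. As $\hat{\mathbb E}\tilde Y^2\le1$, it follows that $\tilde Y\xrightarrow{\mathcal D}\xi$. With (3.11) and (3.13), this proves (c).

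In (b), we have $0\le k_N(y)\le Ce^{-c|y|}$ and $k_N(y)\to k(y):=g(e^y)e^{-y/\alpha}$. Take $F(y)=\int_{-\infty}^{y-a}k_N$ in (3.14). These functions are uniformly bounded, and $F(Y)-1_{\{\tilde Y>-x\}}\int k\to0$ in probability. Therefore
$$\beta\sqrt N\,\hat{\mathbb E}\,k_N(Y-a)\to\mathbb E[\xi1_{\{\xi>-x\}}]\int k=\gamma(x)\int k.$$
By (3.11), $\nu_N(g)\to\alpha^{-1}\int k=\nu(g)$. $\diamondsuit$

**Lemma 3.4.** *We have $2^N\mathbb Ew_\sigma^m=e^{o(\ell)}$. For each fixed $k\ge1$,*
$$\sum_{(\sigma^1,\dots,\sigma^k)\ \mathrm{far}}\mathbb E\Big[1_{\{\sigma^1\ \mathrm{not\ good}\}}\prod_jw_{\sigma^j}^m\Big]\le e^{-c\ell}.$$

**Proof.** The first claim follows from (3.1), (3.3) and (A.1). For a far tuple,
$$\mathbb E\prod_jw^m_{\sigma^j}\le(\mathbb Ew_\sigma^m)^ke^{CN0.9^p}=2^{-kN}e^{o(\ell)}.$$
Tuples with some $|R(\sigma^i,\sigma^j)|>\frac12$ form a fraction at most $e^{-cN}$ of all tuples, and can be discarded. For the others, it suffices to show that $\sigma^1$ fails to be good with probability at most $e^{-c\ell}$ under the tilt by $\prod_jw_{\sigma^j}^m$.

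This tilt gives $H_\tau$ the mean $m\beta N\sum_jR(\sigma^j,\tau)^p$. Let $\tau\in\mathcal A_{\sigma^1}$ and $\rho=R(\sigma^1,\tau)^p$. Then $1-\rho\ge p^{-3}$, and $|R(\sigma^j,\tau)|\le0.6$ for $j\ne1$. So $H_{\sigma^1}-H_\tau$ has mean $(b+o(1))N(1-\rho)$ and variance $2N(1-\rho)$. Since $b^2/4>1/3$, it is nonpositive with probability at most $e^{-N(1-\rho)/3}$.

Let $\mathfrak h(y)=-y\ln y-(1-y)\ln(1-y)$. For large $p$,
$$\mathfrak h(y)\le\tfrac14(1-e^{-2py}),\qquad\delta\le y\le\tfrac1{20}.$$
For $y\le1/p$ this follows from $\mathfrak h(y)\le y(1+4\ln p)$. For $y\ge1/p$ it follows from $\mathfrak h(1/20)<1/5<(1-e^{-2})/4$.

If $p$ is odd, the points with $R\le-0.9$ contribute at most $e^{N/5-N/3}$ to the union bound. Every other point of $\mathcal A_{\sigma^1}$ has Hamming distance $d\in[d_0,N/20]$ from $\sigma^1$ or $-\sigma^1$, and $\rho\le e^{-2pd/N}$. These points contribute at most
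$$2\sum_{d_0\le d\le N/20}e^{-N(1-e^{-2pd/N})/12}\le2Ne^{-\ell/24}.\qquad\diamondsuit$$

**Proof of Proposition 3.2.** Since $m\le1$, Lemma 3.4 gives $\mathbb E\mathcal B^m\le e^{-c\ell}$ and $\mathbb E(\sum w_\sigma)^m\le e^{o(\ell)}$. So $\mathcal B$ and $\mathcal B\sum w_\sigma$ tend to zero in probability. By (3.4) and the Lipschitz property,
$$\sum_v|G_v-g(V_v)|\le C\mathcal B\sum_\sigma w_\sigma.$$
This proves the last two claims.

Put $h_\sigma=w_\sigma g(V_\sigma)/V_\sigma$, so that $h_\sigma\le Cw_\sigma V_\sigma^{m-1}\le Cw_\sigma^m$. Good points lie in distinct valleys exactly when they are far. By Lemma 3.4, the left side of (3.6) is therefore
$$\iota^{-k}\sum_{\mathrm{far}}\mathbb E\prod_jh_{\sigma^j}+O(e^{-c\ell}).$$

For a far tuple, points in different balls $B_{\sigma^j}$ have $|R|\le0.95$. Let $\mathbb E_t$ refer to the Gaussian field on the union of these balls in which covariances between different balls are multiplied by $t$. Set
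$$M(t)=\sum_{\mathrm{far}}\mathbb E_t\prod_jh_{\sigma^j}.$$
At $t=0$ the balls are independent, so $M(0)=(\iota\nu_N(g))^k(1+O(e^{-cN}))$. Since $\nu_N(g)=O(\sqrt N)$, it remains to bound $M'$.

Define a probability measure and a weight on $B_\sigma$ by
$$\mu_\sigma(\tau)=\tfrac12\big(1_{\{\tau=\sigma\}}+w_\tau/V_\sigma\big),\qquad n_\sigma(\tau)=w_\sigma V_\sigma^{m-1}\mu_\sigma(\tau).$$
Direct differentiation with respect to the weights gives
$$\Big|w_\tau\frac{\partial h_\sigma}{\partial w_\tau}\Big|\le Cn_\sigma(\tau),\qquad\Big|w_{\tau'}\frac{\partial n_\sigma(\tau)}{\partial w_{\tau'}}\Big|\le4n_\sigma(\tau)\big(\mu_\sigma(\tau')+1_{\{\tau'=\tau\}}\big).\tag{3.15}$$
For $\boldsymbol\tau=(\tau^1,\dots,\tau^k)\in\prod_jB_{\sigma^j}$, let $Q(\boldsymbol\tau)=N\sum_{i<j}R(\tau^i,\tau^j)^2$. Put
$$W(t,\eta)=\sum_{\mathrm{far}}\mathbb E_t\sum_{\boldsymbol\tau}e^{\eta Q(\boldsymbol\tau)}\prod_jn_{\sigma^j}(\tau^j).$$

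By (G1) and (3.15), $|\partial_tW|$ is bounded by finitely many expressions of the same form, each with an additional factor $C\,0.95^{p-2}Q(\boldsymbol\tau')$. Here $\boldsymbol\tau'$ is obtained from $\boldsymbol\tau$ by resampling at most two coordinates from their measures $\mu_{\sigma^j}$. Given the disorder, $\boldsymbol\tau$ and $\boldsymbol\tau'$ have the same law $\bigotimes_j\mu_{\sigma^j}$. By (3.8),
$$|\partial_tW|\le C\,0.95^p\,\partial_\eta W.\tag{3.16}$$

At $t=0$ the expectation factorizes, and we may drop the restriction to far tuples for an upper bound. By the symmetry of the cube, $\sum_\sigma\mathbb En_\sigma(\tau)=2^{-N}\iota\,\nu_N(u^m)$ for every $\tau$. Also $\mathbf Ee^{\eta NR^2}\le(1-2\eta)^{-1/2}$ for $0\le\eta<\frac12$. With $\eta_1=1/(2k^2)$, Hölder's inequality gives
$$W(0,\eta_1)\le(\iota\,\nu_N(u^m))^k\,\mathbf Ee^{\eta_1Q}\le CN^{k/2}.$$
Since $p\to\infty$, (3.16) implies $W(t,\eta_1/2)\le CN^{k/2}$ for all $t\in[0,1]$.

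Finally, for any fixed integer $j\ge1$ and $p\ge2j$, each overlap in $\boldsymbol\tau$ satisfies $N|R|^p\le N^{1-j}Q^j$. By (G1) and the first bound in (3.15),
$$|M'(t)|\le CN^{1-j}\,\partial_\eta^jW(t,0)\le C_jN^{1-j+k/2}.$$
As $j$ is arbitrary, (3.6) follows. $\diamondsuit$

**Proof of Corollary 1.4.** For $y<\infty$, part (i) is Theorem 1.3(i) combined with (A.2). Suppose $y=\infty$. Realizing the disorder by Brownian motions makes $\bar Z_{\sqrt t,N}$ a martingale [CN, BKL], so $\mathbb E\bar Z_{\beta,N}^{1/2}$ is nonincreasing in $\beta$. Comparison with $\beta=b_p+x/\sqrt N$ gives $\limsup\mathbb E\bar Z_{b,N}^{1/2}\le\Psi(x)^{1/2}$ for every $x$. Hence $\bar Z_{b,N}\to0$.

In (ii), by (A.2), the variable is that of Theorem 1.3(ii) multiplied by
$$\exp\big(-(C_\beta+o(1))N2^{-p}/\sqrt p+O(e^{-cp}\ln N)\big).$$
If $p\ge\frac12\log_2N$, the last term in the exponent tends to zero. Otherwise it is negligible compared with the first. The factor therefore tends to $e^{-C_\beta y}$. $\diamondsuit$

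## Appendix 1. The function $\Phi_p$.

**Proposition A.1.** *Let $(m,\beta)$ range over a compact subset of $(0,2)\times(0,\infty)$. For large $p$, equation (1.2) has a unique solution in $[1-p^{-4},1]$, and*
$$\Phi_p(m,\beta)=\ln2+m^2\beta^2/2+\epsilon_p(m,\beta),\qquad\|\epsilon_p\|_{C^2}\le e^{-cp}.\tag{A.1}$$
*Moreover $m_p=1/\alpha+O(e^{-cp})$ for fixed $\beta>b$, and as $p\to\infty$,*
$$b-b_p\sim\frac{\sqrt{\pi/2}}{b^2}\,\frac{2^{-p}}{\sqrt p},\qquad f_p(\beta)-(\beta b-\ln2)\sim-C_\beta\frac{2^{-p}}{\sqrt p}.\tag{A.2}$$

Expansions of this kind go back to [G].

**Proof.** Let $\Xi=\frac12e^{-m^2\varsigma^2/2}\mathbb E(2\cosh\varsigma\xi)^m$, and let $\hat q$ be the right side of (1.2). Then
$$\Xi-1=\frac{e^{-m^2\varsigma^2/2}}{\varsigma\sqrt{2\pi}}\int_0^\infty\big[(2\cosh y)^m-2\cosh my\big]e^{-y^2/(2\varsigma^2)}dy,\tag{A.3}$$
$$1-\hat q=\frac{4e^{-m^2\varsigma^2/2}}{\Xi\,\varsigma\sqrt{2\pi}}\int_0^\infty(2\cosh y)^{m-2}e^{-y^2/(2\varsigma^2)}dy.$$
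Both integrands and their derivatives in $m$ and $\varsigma$ decay exponentially in $y$, uniformly. For $q\in[1-p^{-4},1]$ we have $\varsigma^2\sim\beta^2p$, and the derivatives of $\varsigma$ in $(\beta,q)$ grow polynomially in $p$. So $\Xi-1$, $1-\hat q$ and their derivatives of any fixed order are $O(e^{-cp})$.

Thus $q\mapsto\hat q$ is a contraction of the interval. Its fixed point is smooth in $(m,\beta)$, has exponentially small derivatives, and satisfies $1-q=O(e^{-m^2\varsigma^2/2})$. Rearranging (1.3) gives
$$\epsilon_p=\ln\Xi+\tfrac12\beta^2m(1-m)\Delta,\qquad\Delta=1-pq^{p-1}+(p-1)q^p=O(p^2(1-q)^2).$$
This proves (A.1). It follows that $m\partial_m\Phi_p-\Phi_p$ equals $m^2\beta^2/2-\ln2$ up to $O(e^{-cp})$ in $C^1$. Hence $b_p$ and $m_p$ exist, are locally unique, and lie within $O(e^{-cp})$ of $b$ and $1/\alpha$. Also $m_p$ minimizes $\Phi_p/m$ on a fixed neighbourhood of $1/\alpha$.

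For $0<m<2$,
$$\Upsilon(m):=\int_0^\infty\big[(2\cosh y)^m-2\cosh my\big]dy=\frac{\Gamma(-m/2)^2}{4\Gamma(-m)}.$$
Indeed, $\int_0^\infty[(2\cosh y)^m-e^{my}]dy$ is analytic for $\operatorname{Re}m<2$, and for $m<0$ the beta integral shows that it equals the right side plus $1/m$. In particular $\Upsilon<0$ on $(0,1)$, $\Upsilon(1)=0$, and $\Upsilon'(1)=\pi$.

Whenever $m\beta=b+O(e^{-cp})$, we have $e^{-m^2\varsigma^2/2}\sim2^{-p}$ and $\Delta=O(p^24^{-p})$. The integrand in (A.3) vanishes identically at $m=1$, so
$$\frac{b^2-b_p^2}2=\partial_m\epsilon_p(1,b_p)\sim\frac{\pi\,2^{-p}}{b\sqrt{2\pi p}}.$$
This is the first relation in (A.2).

For the second, $(\ln2+m^2\beta^2/2)/m$ has its minimum $\beta b$ at $m=1/\alpha$. Therefore
$$\epsilon_p(m_p,\beta)/m_p\le f_p(\beta)-(\beta b-\ln2)\le\alpha\,\epsilon_p(1/\alpha,\beta).$$
By (A.3), both bounds are asymptotic to $\Upsilon(1/\alpha)2^{-p}/(b\sqrt{2\pi p})$. $\diamondsuit$

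## Appendix 2. Three Gaussian facts.

**(G1) Interpolation** (see [T2, Section 1.3]). Let $\mathcal H^t$ be a Gaussian vector with mean $\mu^0+t\mu$ and covariance $C^0+tD$. If $F$ is smooth, and $F$ and its derivatives grow at most exponentially, then
$$\frac d{dt}\mathbb EF(\mathcal H^t)=\mathbb E\Big(\sum_i\mu_i\partial_i+\frac12\sum_{i,j}D_{ij}\partial_i\partial_j\Big)F(\mathcal H^t).$$
In the centered case, in the variables $\omega_i=\exp(\mathcal H_i^t-\frac12\operatorname{Var}\mathcal H^t_i)$, this reads
$$\frac d{dt}\mathbb EF(\omega)=\frac12\sum_{i,j}D_{ij}\,\mathbb E\,\omega_i\omega_j\,\partial_i\partial_jF(\omega).$$

**(G2) Hypercontractivity** [J, Chapter 5]. A polynomial $P$ of degree $K$ in Gaussian variables satisfies $\|P\|_n\le C_{K,n}\|P\|_2$. A standard normal pair with correlation $\rho$ satisfies $\mathbb E|h(\xi)h(\xi')|\le\|h\|_{1+|\rho|}^2$.

**(G3) The Brascamp–Lieb inequality** [BL]. If a probability measure on $\mathbb R^n$ has density proportional to $e^{-|J|^2/2-V(J)}$ with $V$ smooth and convex, then $\operatorname{Var}F\le E|\nabla F|^2$ for every smooth Lipschitz $F$.
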